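# A SHORT PROOF OF THE STRONG ERROR BOUND FOR LÉVY-DRIVEN STOCHASTIC DIFFERENTIAL EQUATIONS WITH GAUSSIAN SMALL JUMPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Euler scheme for a one-dimensional Lévy-driven S.D.E. in which the small jumps are replaced by Gaussian variables. Fournier [9] bounded its strong error by means of Rio's central limit theorem in Wasserstein distance. We give an elementary and self-contained proof of this bound, which uses no central limit theorem. The Gaussian variable is explicit: one adds to the small jumps a uniform fraction of one more jump, and takes the quantile transform of the sum. Its distance to the small jumps is estimated using only the Fubini theorem, the Jensen inequality and $u+v\ge 2\sqrt{uv}$.

## 1. Introduction

Fix $a\in\mathbb R$, $b\ge0$ and a measure $\nu$ on $\mathbb R_*=\mathbb R\setminus\{0\}$ with $\int z^2\nu(dz)<\infty$. Let $B$ be a standard Brownian motion and $N$ an independent Poisson measure with intensity $ds\,\nu(dz)$. Denote by $\tilde N$ the compensated measure and by $(\mathcal F_t)_{t\ge0}$ the filtration of $(B,N)$. We work with the Lévy process

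$$Z_t=at+bB_t+\int_0^t\int_{\mathbb R_*}z\,\tilde N(ds,dz) \tag{1}$$

and, given $x\in\mathbb R$ and a Lipschitz function $\sigma$, with the unique strong solution (see [13]) of

$$X_t=x+\int_0^t\sigma(X_{s-})\,dZ_s. \tag{2}$$

The main theorem of Fournier [9] is an error bound for a scheme which simulates (2). Our purpose is to prove it in a simpler way. Section 2 contains the statement and a comparison with earlier arguments. The Gaussian coupling, where all the difficulty lies, is constructed in Section 3. The theorem is deduced in Section 4.

## 2. Numerical simulation

The increments of $Z$ can seldom be sampled exactly, but its jumps larger than a threshold $\epsilon$ form a compound Poisson process. Discarding the other jumps, as in Rubenthaler [17], is inaccurate when they are numerous. Asmussen-Rosiński [2] studied their replacement by a Gaussian term, and Fournier [9] estimated the strong error of the resulting Euler scheme.

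To do so, one has to place a Gaussian variable close to the sum of the small jumps of each time step. In [9], its existence is derived from a theorem of Rio [16]: for i.i.d. centered variables with variance $\theta^2$, the squared quadratic Wasserstein distance between $n^{-1/2}(Y_1+\dots+Y_n)$ and $\mathcal N(0,\theta^2)$ is at most $C\,\mathbb E[Y_1^4]/(n\theta^2)$. Here we construct this variable directly.

### 2.1. Notation

For $k\in\mathbb N$ and $\epsilon\in(0,1)$, put

$$m_k(\nu)=\int_{\mathbb R_*}|z|^k\nu(dz),\qquad m_{k,\epsilon}(\nu)=\int_{|z|\le\epsilon}|z|^k\nu(dz),\qquad \delta_\epsilon(\nu)=\frac{m_{4,\epsilon}(\nu)}{m_{2,\epsilon}(\nu)}\le\epsilon^2, \tag{3}$$

with $0/0=0$, and $F_\epsilon(\nu)=\nu(\{|z|>\epsilon\})$. We write $\rho_n(t)=[nt]/n$, with $[\cdot]$ the integer part. The standard Gaussian density and distribution function are $\varphi$ and $\Phi$.

### 2.2. Numerical scheme

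Given $n\ge1$ and $\epsilon\in(0,1)$, let $(\Delta_k^{n,\epsilon})_{k\ge1}$ be independent copies of

$$\frac1n\Big(a-\int_{|z|>\epsilon}z\,\nu(dz)\Big)+\sqrt{\frac{b^2+m_{2,\epsilon}(\nu)}{n}}\;\Gamma+\sum_{j=1}^{P}\zeta_j. \tag{4}$$

Here $\Gamma$ is standard Gaussian, $P$ is Poisson with mean $F_\epsilon(\nu)/n$, each $\zeta_j$ has law $\mathbf 1_{\{|z|>\epsilon\}}\nu(dz)/F_\epsilon(\nu)$, and these variables are independent. The sum is $0$ if $F_\epsilon(\nu)=0$. The scheme is

$$X_0^{n,\epsilon}=x,\qquad X^{n,\epsilon}_{k/n}=X^{n,\epsilon}_{(k-1)/n}+\sigma\big(X^{n,\epsilon}_{(k-1)/n}\big)\Delta_k^{n,\epsilon}\quad(k\ge1). \tag{5}$$

### 2.3. Main result

The following is [9, Theorem 1], with the same hypotheses and conclusion.

**Theorem 1.** *Let $\sigma$ be bounded and Lipschitz continuous, let $n\ge1$ and $\epsilon\in(0,1)$. The solution of (2) and the scheme (5) can be built on one probability space so that, for every $T>0$,*

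$$\mathbb E\Big[\sup_{t\in[0,T]}\big|X_{\rho_n(t)}-X^{n,\epsilon}_{\rho_n(t)}\big|^2\Big]\le C_T\big(n^{-1}+n\delta_\epsilon(\nu)\big),$$

*with $C_T$ depending only on $T,\sigma,a,b,m_2(\nu)$.*

In particular, the choice $\epsilon=1/n$ gives a mean squared error of order $1/n$.

### 2.4. Discussion

Several proofs of Rio's theorem are available, and any of them can be inserted in [9].

- Rio [16], and recently Dedecker-Merlevède-Rio [7], compare the transport cost with an ideal metric. They then run a Lindeberg replacement by Poisson-type variables which match the third moment, and finally need a separate coupling of the Poisson and Gaussian laws.
- Bobkov uses an entropic Berry-Esseen bound in [3], and Edgeworth expansions in [4].
- Bonis [6] integrates along the Ornstein-Uhlenbeck flow, using an exchangeable pair, a time-dependent truncation and a Hermite series. Fang-Su-Wang-Wang [8] sharpen this method with the Föllmer process.

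These papers treat general summands, and [6, 8] work in any dimension. Theorem 1 only involves infinitely divisible laws on the line, and for those none of the above tools is needed. Proposition 2 below requires no truncation, no expansion and no limit procedure. It also gives the constant $1$, where passing to the limit in [8, Theorem 2.1] gives $4$.

Some of our ingredients are classical. Formula (7) is a form of Hoeffding's covariance identity. The variable $Y^*$ below is the zero-bias transform of Goldstein-Reinert [12], which is known to control the Wasserstein distance of order one, see Goldstein [10]. Its additive form for infinitely divisible laws (our Step 1) can be found in Arras-Houdré [1] and Goldstein-Kemp [11]. Step 3 is a relative of the Stein kernel inequality of Ledoux-Nourdin-Peccati [14, Proposition 3.1], and it uses monotone transport in the manner of Talagrand [18] and Bolley-Gentil-Guillin [5]. What appears to be new is the identity (9) of Step 2, and its combination with Step 3. We prove all three steps in full.

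In Section 4 we couple the increments one by one, as in [9]. We then compare the scheme directly with $X$, so that a single application of the Gronwall lemma suffices.

## 3. Coupling results

Let $\mu$ be a measure on $\mathbb R_*$ with $0<m_2(\mu)<\infty$ and $m_4(\mu)<\infty$. Consider three independent random variables:

- $Y$, with characteristic function $\psi(\lambda)=\exp\int(e^{i\lambda z}-1-i\lambda z)\,\mu(dz)$;
- $J$, with law $z^2\mu(dz)/m_2(\mu)$;
- $U$, uniform on $[0,1]$.

**Proposition 2.** *Let $F$ be the distribution function of $Y^*=Y+UJ$. Then $G=\sqrt{m_2(\mu)}\,\Phi^{-1}(F(Y^*))$ has law $\mathcal N(0,m_2(\mu))$, and*

$$\mathbb E[(Y-G)^2]\le\frac{m_4(\mu)}{m_2(\mu)}. \tag{6}$$

*Proof.* Dividing $Y$, $J$ and $G$ by $\sqrt{m_2(\mu)}$, we may assume that $m_2(\mu)=1$. With $\kappa=m_4(\mu)$, we then have

$$\mathbb E[Y]=0,\qquad\mathbb E[Y^2]=1,\qquad\mathbb E[J^2]=\kappa,\qquad\mathbb E[(Y^*)^2]=1+\kappa/3.$$

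One formula is used in each step. If $A,R$ are square integrable, $\mathbb E[A]=0$, and $h$ is bounded and measurable, then

$$\mathbb E\Big[A\int_0^Rh(y)\,dy\Big]=\int_{\mathbb R}h(y)\,\mathbb E[A\mathbf 1_{\{R>y\}}]\,dy, \tag{7}$$

the last integral being absolutely convergent. To see this, write $\int_0^Rh=\int_{\mathbb R} h(y)(\mathbf 1_{\{R>y\}}-\mathbf 1_{\{0>y\}})dy$ and apply the Fubini theorem.

*Step 1.* We show that $Y^*$ has density $p(y)=\mathbb E[Y\mathbf 1_{\{Y>y\}}]$.

The function $p$ is nondecreasing on $(-\infty,0]$, nonincreasing on $[0,\infty)$, and tends to $0$ at $\pm\infty$. Hence $0\le p\le \mathbb E|Y|\le1$, and $\{p>0\}$ is an interval. For $\lambda\neq0$, (7) with $A=R=Y$ and $h(y)=e^{i\lambda y}$ gives

$$\int_{\mathbb R} e^{i\lambda y}p(y)\,dy=\frac{\mathbb E[Ye^{i\lambda Y}]}{i\lambda}=-\frac{\psi'(\lambda)}{\lambda}=\psi(\lambda)\int_{\mathbb R_*}\frac{e^{i\lambda z}-1}{i\lambda z}\,z^2\mu(dz)=\psi(\lambda)\,\mathbb E[e^{i\lambda UJ}].$$

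This is the characteristic function of $Y^*$, as required.

*Step 2.* Set $q(y)=\mathbb E[Y\mathbf 1_{\{Y^*>y\}}]$. By independence, $q(y)=\mathbb E[p(y-UJ)]$, so that $q$ is a probability density. We show that

$$2\int_{\mathbb R}\sqrt{pq}\ \ge\ 2-\kappa/3. \tag{8}$$

Let $h$ be bounded and measurable. Apply (7) with $A=Y$, first to $R=Y^*$ and then to $R=Y$, and subtract. Since $\mathbb P(U>u)=1-u$, we obtain

$$\begin{aligned}\int_{\mathbb R}h\,(q-p)&=\mathbb E\Big[YJ\int_0^Uh(Y+uJ)\,du\Big]\\&=\mathbb E\Big[YJ\int_0^1(1-u)\,h(Y+uJ)\,du\Big]=\mathbb E\big[(1-U)YJ\,h(Y^*)\big].\end{aligned} \tag{9}$$

As $Y^*$ has density $p$, this means that $q=(1+r)p$ a.e., where $r(Y^*)=\mathbb E[(1-U)YJ\mid Y^*]$. Now $|\sqrt{1+r}-1|\le|r|$ for $r\ge-1$. By the Jensen inequality and independence,

$$2-2\int_{\mathbb R}\sqrt{pq}=\int_{\mathbb R}(\sqrt q-\sqrt p)^2\le\mathbb E[r(Y^*)^2]\le\mathbb E[(1-U)^2Y^2J^2]=\kappa/3.$$

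*Step 3.* Let $I$ be the interior of the interval $\{p>0\}$. By Step 1, $S=\Phi^{-1}\circ F$ is an increasing, locally Lipschitz bijection from $I$ onto $\mathbb R$, and $S'\varphi(S)=p$ a.e. on $I$. The variable $G=S(Y^*)$ is standard Gaussian, and $\{Y^*>y\}=\{G>S(y)\}$ a.s. for $y\in I$. We apply (7) twice with $h=1$:

$$\mathbb E[YG]=\int_{\mathbb R}\mathbb E[Y\mathbf 1_{\{G>w\}}]\,dw=\int_Iq(y)S'(y)\,dy,$$

$$\mathbb E[GY^*]=\int_{\mathbb R}\mathbb E[G\mathbf 1_{\{Y^*>y\}}]\,dy=\int_I\varphi(S(y))\,dy.$$

In the first line we substituted $w=S(y)$. In the second we used that $\mathbb E[G\mathbf 1_{\{G>w\}}]=\varphi(w)$, and that $\{Y^*>y\}$ has probability $0$ or $1$ when $y\notin I$.

The product of the two integrands $qS'$ and $\varphi(S)$ is $pq$. Hence the inequality $u+v\ge2\sqrt{uv}$ and (8) give

$$\mathbb E[YG]+\mathbb E[GY^*]\ge2\int_{\mathbb R}\sqrt{pq}\ge2-\kappa/3.$$

Expanding the squares, we conclude that

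$$\mathbb E[(Y-G)^2]+\mathbb E[(Y^*-G)^2]=4+\frac\kappa3-2\big(\mathbb E[YG]+\mathbb E[GY^*]\big)\le\kappa.\qquad\square$$

**Remark.** Proposition 2 is a version, with an explicit coupling and constant, of [9, Corollary 5]; see also Mariucci-Reiß [15]. The results of [9] on Brownian approximation (Theorem 2 and Corollary 3 there) rely on [16] only through that corollary. They can therefore also be based on Proposition 2.

## 4. Proof of Theorem 1

Fix $n$ and $\epsilon$, and let $L$ be the Lipschitz constant of $\sigma$.

### 4.1. Coupling

For $k\ge1$, the variable

$$\xi_k=\int_{(k-1)/n}^{k/n}\int_{|z|\le\epsilon}z\,\tilde N(ds,dz)$$

has the law of $Y$ in Section 3, with $\mu(dz)=n^{-1}\mathbf 1_{\{|z|\le\epsilon\}}\nu(dz)$. Take i.i.d. copies $(U_k,J_k)_{k\ge1}$ of $(U,J)$, independent of $(B,N)$. Let $G_k$ be the function of $\xi_k+U_kJ_k$ given by Proposition 2. (If $\mu=0$, set $G_k=J_k=0$.) Then

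$$G_k\sim\mathcal N\big(0,m_{2,\epsilon}(\nu)/n\big),\qquad\mathbb E[\xi_k-G_k]=0,\qquad\mathbb E[(\xi_k-G_k)^2]\le\delta_\epsilon(\nu). \tag{10}$$

We define

$$\begin{aligned}\Delta_k^{n,\epsilon}&=Z_{k/n}-Z_{(k-1)/n}-(\xi_k-G_k)\\&=\frac an+b(B_{k/n}-B_{(k-1)/n})+G_k+\int_{(k-1)/n}^{k/n}\int_{|z|>\epsilon}z\,\tilde N(ds,dz).\end{aligned} \tag{11}$$

The three random terms on the last line are independent. Two are Gaussian, and the third is a compensated compound Poisson variable, so that $\Delta^{n,\epsilon}_k$ has the law (4). Moreover $\Delta_k^{n,\epsilon}$ involves only $(U_k,J_k)$ and the increments of $(B,N)$ on $((k-1)/n,k/n]$, so the sequence is i.i.d. We run the scheme (5) with it and write $\bar X_t=X^{n,\epsilon}_{\rho_n(t)}$. This construction does not depend on $T$.

Let $\mathcal G_t$ be generated by $\mathcal F_t$ and the pairs $(U_k,J_k)$ with $k\le nt$. In this filtration $Z$ is still a Lévy process, $X$ and $\bar X$ are adapted, and $\xi_k-G_k$ is independent of $\mathcal G_{(k-1)/n}$.

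### 4.2. Estimates

Fix $T>0$ and put $K=2a^2T+8(b^2+m_2(\nu))$. Let $H$ be bounded and $(\mathcal G_t)$-predictable. Applying the Cauchy-Schwarz inequality to the drift of $Z$ and the Doob inequality to its martingale part, we get, for $0\le s\le t\le T$,

$$\mathbb E\Big[\sup_{v\in[s,t]}\Big|\int_s^vH_u\,dZ_u\Big|^2\Big]\le K\int_s^t\mathbb E[H_u^2]\,du. \tag{12}$$

In particular,

$$\mathbb E\big[|X_s-X_{\rho_n(s)}|^2\big]\le K\|\sigma\|_\infty^2/n\qquad(0\le s\le T). \tag{13}$$

Next, $M_j=\sum_{k=1}^j\sigma(\bar X_{(k-1)/n})(\xi_k-G_k)$ is a $(\mathcal G_{j/n})_{j\ge0}$-martingale. The Doob inequality and (10) yield

$$\mathbb E\Big[\max_{j\le nT}M_j^2\Big]\le4T\|\sigma\|_\infty^2\,n\delta_\epsilon(\nu). \tag{14}$$

### 4.3. Conclusion

For $s\in((k-1)/n,k/n]$ we have $\bar X_{s-}=\bar X_{(k-1)/n}$. Hence (2), (5) and (11) give

$$X_{\rho_n(t)}-\bar X_t=\int_0^{\rho_n(t)}\big[\sigma(X_{s-})-\sigma(\bar X_{s-})\big]\,dZ_s+M_{[nt]}.$$

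Set $f(t)=\mathbb E[\sup_{s\le t}|X_{\rho_n(s)}-\bar X_s|^2]$, which is bounded on $[0,T]$ by (12) and (14). Using (12) and (14), and then (13), we find for $t\le T$

$$\begin{aligned}f(t)&\le2KL^2\int_0^t\mathbb E\big[|X_s-\bar X_s|^2\big]\,ds+8T\|\sigma\|_\infty^2\,n\delta_\epsilon(\nu)\\&\le4KL^2\int_0^tf(s)\,ds+4T\|\sigma\|_\infty^2\big(K^2L^2n^{-1}+2n\delta_\epsilon(\nu)\big).\end{aligned}$$

By the Gronwall lemma,

$$f(T)\le4T\|\sigma\|_\infty^2\,e^{4KL^2T}\big(K^2L^2n^{-1}+2n\delta_\epsilon(\nu)\big).$$

Since $K$ depends only on $T,a,b,m_2(\nu)$, Theorem 1 is proved. $\square$
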